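# The Maroni Divisor Is Big in Large Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patel proved that the Maroni and Casnati–Ekedahl divisors on Hurwitz space are rigid and extremal in degrees $d\le 5$, and asked whether this persists in higher degree. We show that the opposite happens on the space of irreducible nodal covers. For all sufficiently large $d$, uniformly in the genus, the Maroni divisor and the syzygy divisors are big. We also produce effective divisors of slope $O(1/\log d)$ on this space when $g^{4/5+\varepsilon}\le d\le g/2+1$. Both results come from an upper bound for the divisor of nodal covers that holds in arbitrarily large genus.

### 0.1 Introduction.

A degree $d$ cover $\alpha\colon C\to\mathbf P^1$ comes with several vector bundles on $\mathbf P^1$: the Tschirnhausen bundle $\mathcal E$ and the syzygy bundles $\mathcal N_1,\dots,\mathcal N_{d-3}$ of its relative canonical embedding. Under suitable congruence conditions on the genus, these are twists of trivial bundles for a general cover, and the covers for which this fails form divisors in Hurwitz space. The bundle $\mathcal E$ gives the *Maroni divisor* $\mathsf M$. The bundles $\mathcal N_i$ give the *syzygy divisors* of Deopurkar and Patel [DP2], the first of which is the *Casnati–Ekedahl divisor* $\mathsf{CE}$.

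Patel [P] proved that, with one exception, $\mathsf M$ and $\mathsf{CE}$ are rigid and extremal for $d\le5$. His proof joins two general covers by a complete family of irreducible nodal covers that misses both divisors. He posed the problem of deciding rigidity and extremality in higher degree, and suggested a way to contract $\mathsf M$. Later work computed classes in every degree [GK, DP2], but left this problem open.

The same divisors govern slopes in low degree. For $d=2,3,4,5$, the maximal slopes of sweeping families tend to $8$, $7$, $13/2$ and $31/5$ as $g$ grows through suitable progressions [CH, S, P]. These are the values of $5+6/d$, which Bujokas and Patel [BP] conjectured to be attained in all degrees for covers of an elliptic curve. Bakker and Grushevsky [BG] recently disproved that conjecture by showing that the slope of $\overline{\mathcal M}_g$ has order $(\log g)^{-2}$. Their divisors may contain the $d$-gonal locus, so their theorem does not directly apply when $d<g/2+1$.

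Our purpose is to show that the low degree picture breaks down once $d$ is large, no matter how large $g$ is.

### 0.2 Outline and main results.

Let $\mathcal H=\widetilde{\mathcal H}^{\rm irr}_{d,g}$ be the stack of finite degree $d$ maps from irreducible, at-worst-nodal curves of arithmetic genus $g$ to an unparametrized line. This is the partial compactification used in [DP2]. Throughout,
$$g\ge 2d-2,\qquad b=2g+2d-2 .$$

In Section 1 we recall the divisor classes on $\mathcal H$. Besides $\lambda$ and $\delta$, we need the class $h$ that polarizes the space of branch divisors. In Section 2 we estimate volumes of divisors on spaces of stable maps. In Section 3 we use these estimates to prove our basic inequality.

**Theorem 1** (Scarcity of nodes). *Fix $0\le\theta<1/4$ and put $c=(1-4\theta)/500$. There is $d_0(\theta)$ such that for all $d\ge d_0(\theta)$ and all $g\ge 2d-2$, the class*
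$$\lambda+4\left\lceil \frac{b}{d^{1+\theta}}\right\rceil h-\lfloor c\log d\rfloor\,\delta$$
*is effective on $\mathcal H$.*

Section 4 contains the two applications. The first is our main result.

**Theorem 2** (Bigness). *There is an absolute constant $d_0$ such that the following hold for all $d\ge d_0$ and $g\ge 2d-2$.*

1. *If $d-1$ divides $g$, the Maroni divisor is big on $\mathcal H$.*
2. *If $d$ divides $g-1$, the Casnati–Ekedahl divisor and all the other syzygy divisors are big on $\mathcal H$.*

Thus none of these divisors is extremal on $\mathcal H$, and each has a multiple that moves. The regular functions on $\mathcal H\setminus\mathsf M$ have transcendence degree $\dim\mathcal H$, so no complete curve in $\mathcal H\setminus\mathsf M$ passes through a general point. In particular, the families used in [P] have no analogue in large degree.

**Theorem 3** (Slope bounds). *Fix $0<\theta<1/4$. There is a constant $K$ such that for all large $d$ and all $2d-2\le g\le d^{1+\theta}$, some class $s\lambda-\delta$ with $s\le K/\log d$ is effective on $\mathcal H$.*

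This range includes gonality loci of codimension $(1-o(1))g$ in $\mathcal M_g$.

The results have two limitations. First, we do not control the higher boundary divisors of the admissible covers compactification. On that space, Theorem 2 says only that the sum of $\mathsf M$ and the higher boundary is big. Second, we do not prove Theorem 3 for fixed $d$ and $g\to\infty$. We return to both points in Section 5.

The plan of the proof of Theorem 1 is due to Bakker and Grushevsky, who build on Tai [T]. One passes to genus $g+j$, restricts sections to the boundary $j$ times, and gains a factor $j!$ because the successive orders of vanishing do not decrease. Their input is Mirzakhani's estimates for Weil–Petersson volumes, which are not available for Hurwitz spaces. We replace those estimates by Propositions 2.2 and 2.3. We also use that the two branches of a node lie in one fiber of the cover. This makes it inexpensive to forget a node (Lemma 3.3), so that $j$ can be taken proportional to $g$.

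### 0.3 Notation and conventions.

We work over $\mathbf C$, with rational divisor classes. A class is *effective* if a positive multiple has a nonzero section. It is *big* if the sections of a positive multiple define a generically finite rational map. It is *pseudoeffective* if its sum with every big class is big. On a projective variety these are the usual notions, and each is preserved by restriction to an open subset. We write $P\le Q$ if $Q-P$ is pseudoeffective.

For a nef class $A$ on a projective variety $X$ of dimension $q$, we put
$$v(X,A)=\frac{A^q}{q!}=\lim_k\frac{h^0(X,kA)}{k^q},$$
where $k$ is sufficiently divisible. This is monotone in $A$ with respect to $\le$. Our stacks have trivial generic stabilizer, and we compute volumes on their coarse spaces.

## 1. Divisor classes.

**1.1 The class $h$.** Let $\pi\colon\mathcal C\to\mathcal H$ be the universal curve, $\omega$ its relative dualizing class, and $\alpha\colon\mathcal C\to\mathcal P$ the universal cover. Put $L=-\frac12\alpha^*c_1(\omega_{\mathcal P/\mathcal H})$. This class has degree $d$ on fibers, and $\pi_*L^2=0$. We set
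$$\kappa=\pi_*\omega^2=12\lambda-\delta,\qquad h=\pi_*(\omega\cdot L).$$
The classes $\lambda$ and $\kappa$ are effective. If $\mathsf T$ and $\mathsf D$ denote the divisors of triple ramification and of $(2,2)$ ramification, then
$$(2b-2)h=\delta+2\mathsf D+3\mathsf T .$$
See [DP2, §2], where $h$ is called $\zeta$. The invariants of the branch form are sections of multiples of $h$, so $h$ is big.

**1.2 The Maroni divisor.** Write $\alpha_*\mathcal O_C=\mathcal O\oplus\mathcal E^\vee$, and suppose $g=n(d-1)$. Then $\chi(\mathcal E^\vee(n))=0$, and $\mathsf M\subset\mathcal H$ is the determinantal locus where $H^0(\mathcal E^\vee(n))\ne0$.

**Lemma 1.1.** *The locus $\mathsf M$ is a divisor containing none of $\delta$, $\mathsf T$, $\mathsf D$. Its class is $\frac n2h-\lambda$.*

*Proof.* Take any degree $d$ map $\alpha_0\colon\mathbf P^1\to\mathbf P^1$. It has $\mathcal E_0^\vee=\mathcal O(-1)^{d-1}$. Gluing two points $p,q$ of an unramified fiber replaces $\mathcal E_0^\vee$ by the kernel of the functional $u\mapsto u(p)-u(q)$.

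Choose $n$ unramified fibers, and in each of them choose $d-1$ pairs forming a spanning tree. The resulting $g$ functionals are a basis of $H^0(\mathcal E_0^\vee(n))^*$. They remain a basis when the pairs are moved slightly into distinct fibers. Gluing the pairs then gives a nodal cover in $\mathcal H\setminus\mathsf M$. By the choice of $\alpha_0$, we can place this cover in $\mathsf T$ or in $\mathsf D$. Since $\delta$, $\mathsf T$ and $\mathsf D$ are irreducible [DP2, §2], the first claim follows.

By Grothendieck–Riemann–Roch, the class of $\mathsf M$ is
$$-\lambda-\tfrac12\pi_*(n^2L^2-nL\cdot\omega)=\tfrac n2h-\lambda.\qquad\square$$

So $\mathsf M$ is supported on the closure of the locus of simply branched Maroni-special covers, as in [P].

**1.3 The syzygy divisors.** Suppose $d$ divides $g-1$. The main theorem of [DP2] says that for $1\le i\le d-3$, the locus in $\mathcal H$ where $\mathcal N_i$ is not a twist of a trivial bundle is a divisor. Its class is a positive multiple of
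$$6(gd-6g+d+6)\,h-d(d-12)\,\kappa-d^2\delta .$$
We let $\mathsf S$ denote this expression divided by $12d^2$.

**1.4 The Hodge index inequality.** Put
$$\mathsf N=\frac{g-1}{2d}\,h-\frac{\kappa}{8}.$$

**Lemma 1.2.** *The class $\mathsf N$ is pseudoeffective.*

*Proof.* The class $\xi=\omega-\frac{2g-2}{d}L$ has degree zero on fibers, and $8\mathsf N=-\pi_*\xi^2$. The same formulas define classes on Deopurkar's compactification $\overline{\mathcal H}^{(2)}_{d,g}$ [D], in which branch points may collide in pairs. That space contains $\mathcal H$ up to codimension two. By the Hodge index theorem, $-\pi_*\xi^2$ is nonnegative on every complete curve whose general member is smooth. It is therefore pseudoeffective by [BDPP]. $\square$

Since $\kappa/8-\lambda=\lambda/2-\delta/8$, we have
$$\mathsf M=\mathsf N+\frac{n+1}{2d}\,h+\frac\lambda2-\frac\delta8, \tag{1.1}$$
$$\mathsf S=\Bigl(1-\frac6d\Bigr)\mathsf N+\frac hd+\frac{\kappa}{4d}+\frac\lambda2-\frac\delta8. \tag{1.2}$$
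In both expressions, the only obstacle to bigness is the last term.

## 2. Compactifications.

**2.1 Stable maps.** In this section and the next, the target $\mathbf P^1$ is parametrized, and $L$ is the pullback of the class of a point. We use three irreducible spaces.

- $X_g$ is the normalization of the closure of the locus of simply branched covers in $\overline{\mathcal M}_g(\mathbf P^1,d)$. It has dimension $b$. We let $\Delta\subset X_g$ be the closure of the locus of irreducible one-nodal covers.
- $X_{g,n}$ is defined in the same way inside $[\overline{\mathcal M}_{g,b+n}(\mathbf P^1,d)/\mathfrak S_b]$. Here we mark the $b$ ramification points, without ordering them, and $n$ further points $p_1,\dots,p_n$. The map $X_{g,0}\to X_g$ is birational, and $\pi\colon X_{g,n+1}\to X_{g,n}$ is the universal curve.
- $S_{g,j}$ is the normalization of the closure in $X_{g,2j}$ of the following locus $S^\circ_{g,j}$. The cover is simply branched, the marked points form pairs $p_i',p_i''$ with $\alpha(p_i')=\alpha(p_i'')=y_i$, and the $y_i$ are distinct and are not branch points. It has dimension $b+j$. It is irreducible because the monodromy group $\mathfrak S_d$ is doubly transitive.

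The branch divisor extends to a morphism $X_g\to\mathbf P^b$ [FP], which pulls the hyperplane class back to $h=\pi_*(\omega\cdot L)$. Both $\lambda$ and $h$ are nef.

**2.2 Cotangent classes.** On $X_{g,n}$, let $\psi_l$ be the cotangent class at $p_l$, and let $L_l$ be the pullback of $L$ along $p_l$. Put $\Psi_l=\psi_l+2L_l$. The differential $d\alpha(p_l)$ is a section of $\Psi_l$. On the universal curve $X_{g,n+1}$, we write $\Psi=\Psi_{n+1}$, and we write $\sigma_1,\dots,\sigma_n$ for the marked sections.

**Lemma 2.1.** *The classes $\Psi_l$ are nef, and $\sum_l\sigma_l\le\Psi$. Moreover, on $X_{g,n}$,*
$$\pi_*(\Psi\cdot L)\le 2h+\sum_l L_l,\qquad \pi_*\Psi^2\le 48\lambda+16h+\sum_l(\Psi_l+2L_l).$$

*Proof.* Consider any complete one parameter family of pointed stable maps. If $p_l$ lies generically on a contracted component, then $\psi_l$ is a cotangent class of a family of stable curves, so it has nonnegative degree. Otherwise, let $r$ be the generic local degree of $\alpha$ at $p_l$. The $r$-th derivative of $\alpha$ is then a nonzero section of $r\psi_l+2L_l$. Since $L_l$ is nef, $\Psi_l$ has nonnegative degree in either case.

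Let $R$ be the divisor of marked ramification points on the universal curve. Let $W$ be the zero divisor of $d\alpha$, viewed as a section of $\omega+2L$. Then $\Psi=W+R+\sum\sigma_l$, which gives the second claim.

For the last two inequalities, suppose first that $n=0$. Let $\phi\colon X_{g,1}\to\mathcal C_0$ be the contraction, over $X_{g,0}$, to the family of unmarked stable maps. Let $W_0$ be the zero divisor of $d\alpha$ on $\mathcal C_0$. It is nef by the first paragraph, applied to $\overline{\mathcal M}_{g,1}(\mathbf P^1,d)$.

The divisor $2\phi^*W_0-W-R$ pushes forward to the effective divisor $W_0-\phi_*R$, and its negative is $\phi$-nef. By the negativity lemma [KM, Lemma 3.39], it is effective. Thus $\Psi\le2\phi^*W_0$. Multiplying by nef classes and pushing forward gives
$$\pi_*(\Psi\cdot L)\le 2h,\qquad \pi_*\Psi^2\le4\pi_*W_0^2\le4(12\lambda+4h),$$
where the last step is Mumford's formula.

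Adding the marked point $p_n$ increases $\pi_*(\Psi\cdot L)$ by $L_n$. By the usual comparison formula for kappa classes, it increases $\pi_*\Psi^2$ by $\psi_n+4L_n=\Psi_n+2L_n$. Since $\Psi_l=\pi^*\Psi_l+\sigma_l\ge\pi^*\Psi_l$, the general case follows by induction. $\square$

**2.3 An upper bound for volumes.** Fix positive integers $m,t,j$ with $md\le2b$ and $2j\le b$. Put
$$A=\lambda+mh,\qquad A'=A+\sum_{l=1}^{2j}(2t\Psi_l+mL_l).$$

**Proposition 2.2.** *We have*
$$v(S_{g,j},A')\le\left(\frac{b^2e^{420t}}{m}\right)^{j}v(X_g,A).$$

*Proof.* For $n\le 2j$, consider the nef and big class
$$A_n=A+\sum_{l\le n}(2t\Psi_l+2mL_l)$$
on $X_{g,n}$. We first show that for $n<2j$,
$$v(X_{g,n+1},A_{n+1})\le b\,e^{210t}\,v(X_{g,n},A_n).\tag{2.1}$$

By Lemma 2.1, $A_{n+1}\le\pi^*A_n+G$, where $G=4t\Psi+2mL$. The degree of $G$ on a fiber is $4t(2b+n)+2md$, which lies between $8tb$ and $16tb$. The same lemma gives
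$$\pi_*G^2=16t^2\pi_*\Psi^2+16tm\,\pi_*(\Psi\cdot L)\le800t^2A_n.$$

Let $q=b+n\le 2b$ and $w_r=G^r\cdot(\pi^*A_n)^{q+1-r}$. Then
$$w_0=0,\qquad w_1\le16tb\,A_n^q,\qquad w_2/w_1\le100t/b.$$
The Khovanskii–Teissier inequalities [L, §1.6] say that the sequence $w_r$ is log-concave, so $w_r\le w_1(100t/b)^{r-1}$. Hence
$$v(X_{g,n+1},A_{n+1})\le\sum_{r\ge1}\frac{w_r}{r!\,(q+1-r)!}\le\frac{w_1}{q!}\sum_{r\ge1}\frac{(200t)^{r-1}}{r!}\le16tb\,e^{200t}\,v(X_{g,n},A_n).$$
This proves (2.1).

Next, the class $\prod_i(L_i'+L_i'')$ on $X_{g,2j}$ is represented by the locus where $\alpha(p_i')=\gamma_i\alpha(p_i'')$ for all $i$, with $\gamma_i\in\mathrm{PGL}_2$ general. As the $\gamma_i$ tend to the identity, this locus specializes to an effective cycle containing the closure of $S^\circ_{g,j}$. Expanding the top power of $A_{2j}=A'+m\sum_i(L_i'+L_i'')$, we obtain
$$v(X_{g,2j},A_{2j})\ge m^j\,v(S_{g,j},A').$$
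Now apply (2.1) $2j$ times. $\square$

**2.4 A lower bound for volumes.** We also write $A$ for the class $\lambda+mh$ on $X_{g+j}$, with the same $m$.

**Proposition 2.3.** *For every $2\le r\le d$,*
$$v(X_{g+j},A)\ge\frac1{r!}\binom r2^{2j}\left(\frac m{2b}\right)^{2j}v(X_g,A).$$

*Proof.* Let $U$ be the number of $2j$-tuples of transpositions in $\mathfrak S_d$ with trivial product. Let $u(\rho)$ count the $j$-tuples of transpositions in $\mathfrak S_r$ with product $\rho$. By the Cauchy–Schwarz inequality,
$$U\ge\sum_{\rho\in\mathfrak S_r} u(\rho)^2\ge\frac1{r!}\binom r2^{2j}.$$

Fix distinct points $z_1,\dots,z_{2j}\in\mathbf C$. For $\tau\in\mathbf C^*$, let $Z_\tau\subset X_{g+j}$ be the closure of the locus of simply branched covers whose branch points include all the $\tau z_i$. Specializing a general linear subspace of $\mathbf P^{b+2j}$ shows that $h^{2j}-[Z_\tau]$ is represented by an effective cycle. Let $Z_0$ be the limit cycle as $\tau\to0$.

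Fix a general divisor $B$ of degree $b$, and consider the covers branched over $B+\sum_i[\tau z_i]$. We keep those for which the transpositions at the $\tau z_i$ have trivial product and the transpositions at $B$ generate $\mathfrak S_d$. Such a cover tends to a genus $g$ cover $C$ branched over $B$, with contracted curves attached over $0$. Up to stabilization, the contracted curves are components of covers branched over the $z_i$. They therefore belong to a finite set independent of $B$. Since $\mathfrak S_d$ has trivial center, each $C$ arises from exactly $U$ covers.

It follows that $Z_0$ contains a cycle which maps rationally onto $X_g$ with degree $U$. On the graph of this map, the two branch divisors differ by the fixed divisor $2j[0]$, so the two classes $h$ agree. On each component of the graph, the two maps to the Satake compactification differ by the product with a fixed abelian variety, so the two classes $\lambda$ also agree. As $A$ is nef,
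$$A^{b+2j}\cdot[X_{g+j}]\ \ge\ m^{2j}A^b\cdot[Z_0]\ \ge\ m^{2j}\,U\,A^b\cdot[X_g].$$
To finish, divide by $(b+2j)!\le(2b)^{2j}\,b!$. $\square$

## 3. Covers with many nodes and Theorem 1.

**3.1 Leading coefficients.** Gluing each $p_i'$ to $p_i''$ maps $S^\circ_{g,j}$ to $X_{g+j}$. Near the resulting cover, $X_{g+j}$ is smooth. Local coordinates are given by the $b$ simple branch points, the $y_i$, and smoothing parameters $\epsilon_i$. We normalize $\epsilon_i$ so that the $i$-th node splits into two branch points $y_i\pm2\sqrt{\epsilon_i}$.

Let $s$ be a nonzero section of $kA$ on $X_{g+j}$, and expand it locally as $\sum_a s_a\epsilon^a$. The *leading exponent* of $s$ is the lexicographically least $a=(a_1,\dots,a_j)$ with $s_a\not\equiv0$. It does not depend on the choices made, nor on the point of the irreducible variety $S^\circ_{g,j}$.

The conormal line corresponding to $\epsilon_i$ is the square of the cotangent line of $\mathbf P^1$ at $y_i$. Gluing preserves $\lambda$, and it adds $2\sum[y_i]$ to the branch divisor. So the leading coefficient $s_a$ is a section on $S^\circ_{g,j}$ of
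$$k\Bigl(A+m\sum_{l=1}^{2j}L_l\Bigr)-\sum_{i=1}^j2a_i(L_i'+L_i'').\tag{3.1}$$

**Lemma 3.1.** *We have $a_1\le\dots\le a_j$. Moreover, $s_a$ vanishes to order at least $a_j$ when the underlying genus $g$ cover tends to a general point of $\Delta$.*

*Proof.* Relabeling the pairs gives another point of $S^\circ_{g,j}$ with the same image in $X_{g+j}$, and the leading exponent there is again $a$. Hence $a$ is lexicographically least among its permutations, so it is nondecreasing.

Now expand $s$ along $S^\circ_{g-1,j+1}$. The leading exponent is $(a_1,\dots,a_j,a_{j+1})$, where $a_{j+1}$ is the order of vanishing in the statement. This sequence is also nondecreasing. $\square$

**3.2 Poles at the boundary.** Components of the boundary of $X_{g+j}$ other than $\Delta$ can give $s_a$ poles on $S_{g,j}$. We marked the ramification points in order to bound these poles.

**Lemma 3.2.** *The product*
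$$s_a\cdot\prod_{i=1}^j\bigl(d\alpha(p_i')\,d\alpha(p_i'')\bigr)^{2a_i}$$
*extends to a regular section on $S_{g,j}$ of the line bundle (3.1) twisted by $\sum_i2a_i(\Psi_i'+\Psi_i'')$.*

*Proof.* Work on a small normal analytic chart $V$ of $S_{g,j}$. Choose an affine coordinate on the target that is finite at all the $y_i$. Let $p$ be one of the $2j$ marked sections, with image $y$.

A neighborhood of $p$ in the universal curve is the product of $V$ and a disc, and we may take it disjoint from the marked ramification points. The zero divisor of $d\alpha$ on this neighborhood is therefore pulled back from $V$. By normality, $d\alpha$ is a function $\beta$ on $V$ times a nowhere vanishing relative form. Integrating, we find a relative coordinate $x$ centered at $p$ such that
$$\alpha=y+\beta x.$$
In this coordinate, $d\alpha(p)=\beta\,dx$.

For each pair $p',p''$, choose such data $x',\beta'$ and $x'',\beta''$. Given a small parameter $\eta$, replace neighborhoods of $p'$ and $p''$ by the neck
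$$\xi'\xi''=\beta'\beta''\eta,\qquad \alpha=y+\beta'\xi'+\beta''\xi''.$$
Attach the neck along two annuli by
$$x'=\xi'+\frac{\beta''^2\eta}{\xi'},\qquad x''=\xi''+\frac{\beta'^2\eta}{\xi''}.$$
These identifications respect $\alpha$. They remain holomorphic and invertible where $\beta'$ or $\beta''$ vanishes.

Do this for all $j$ pairs and stabilize. We obtain a family of stable maps over $V\times\{|\eta_i|\ll1\}$ whose general member is simply branched. Since the base is normal, the family defines a map to $X_{g+j}$.

The old branch points have not moved, and the new ones are $y_i\pm2\beta_i'\beta_i''\sqrt{\eta_i}$. Thus $\epsilon_i=(\beta_i'\beta_i'')^2\eta_i$. The pullback of $s$ is holomorphic, and its coefficient of $\eta^a$ is $s_a\prod_i(\beta_i'\beta_i'')^{2a_i}$. $\square$

**3.3 Forgetting the nodes.**

**Lemma 3.3.** *If $a$ is the leading exponent of a nonzero section of $kA$ on $X_{g+j}$, then the Weil divisor class*
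$$kA+\frac8d\Bigl(\sum_ia_i\Bigr)h-a_j\Delta$$
*is effective on $X_g$.*

*Proof.* Fix general points $y_1,\dots,y_j\in\mathbf P^1$. Let $V\subset X_g$ be the open set where the branch divisor contains none of them. The choices of ordered pairs $p_i'\ne p_i''$ over the $y_i$ form a finite étale cover $V'\to V$ of degree $\ell=(d(d-1))^j$.

All the differentials $d\alpha(p_l)$ are invertible on $V'$. By Lemma 3.2, $s_a$ restricts to a regular section of $kA$ there. It is nonzero on every component of $V'$, because the $y_i$ are general. Let $F$ be its norm, a nonzero section of $\ell kA$ on $V$. By Lemma 3.1, $F$ vanishes along $\Delta$ to order at least $\ell a_j$.

It remains to bound the poles of $F$. Since the $y_i$ are general, a general point of each divisorial component of $X_g\setminus V$ is a simply branched cover with one branch point $z$ equal to some $y_i$.

As $z\to y_i$, two of the $d$ points over $y_i$ approach the ramification point. If one of these two points is marked, then in the limit it lies on a rational tail together with the ramification point. Writing $\alpha=z+w^2$, a coordinate on the tail is $w/\sqrt{y_i-z}$. So at such a point, $\beta$ is a unit times $y_i-z$. At the other $d-2$ points, $\beta$ is a unit.

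The product of $(\beta_i'\beta_i'')^{2a_i}$ over the $\ell$ sheets of $V'$ therefore vanishes to order
$$2a_i\cdot2\cdot\frac2d\cdot\ell=\frac{8a_i\ell}{d}.$$
By Lemma 3.2, this bounds the pole of $F$. The divisor of covers branched at $y_i$ has class $h$, and the lemma follows. $\square$

**3.4 The count.** With $\theta$ and $c$ as in Theorem 1, we now take
$$m=\lceil b/d^{1+\theta}\rceil,\qquad t=\lfloor c\log d\rfloor,\qquad j=\lfloor md/8t\rfloor .$$
For large $d$, these integers satisfy the hypotheses of §2.3, and $j\ge md/16t$.

**Proposition 3.4.** *For $d\ge d_0(\theta)$, the class $\lambda+2mh-t\Delta$ is effective on $X_g$.*

*Proof.* Suppose it is not. We claim that every leading exponent of a section of $kA$ on $X_{g+j}$ has $a_j<kt$. Otherwise, multiply the class of Lemma 3.3 by $t/a_j$. In the result, the coefficient of $A$ is at most $1$, and the additional coefficient of $h$ is at most $8jt/d\le m$. Adding effective multiples of $\lambda$ and $h$ contradicts our assumption.

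Filter $H^0(X_{g+j},kA)$ by leading exponent. By Lemma 3.1, there are at most $\binom{kt+j}{j}$ nonzero graded pieces. By Lemma 3.2, each piece embeds in $H^0(S_{g,j},kA')$, after multiplication by fixed sections of the $\Psi_l$ and $L_l$. Divide by $k^{b+2j}$ and let $k\to\infty$. Using Proposition 2.2 and $j!\ge(j/3)^j$, we obtain
$$v(X_{g+j},A)\le\frac{t^j}{j!}\,v(S_{g,j},A')\le\left(\frac{48\,t^2b^2e^{420t}}{m^2d}\right)^jv(X_g,A).$$

On the other hand, apply Proposition 2.3 with $r=\lceil d/(\log d)^3\rceil$. Since $j\ge d/16t$, we have $r!\le2^j$ for large $d$. Therefore
$$v(X_{g+j},A)\ge\left(\frac{r^4m^2}{128\,b^2}\right)^jv(X_g,A).$$

The volume $v(X_g,A)$ is positive. Comparing the two bounds and using $m/b\ge d^{-1-\theta}$ gives
$$\frac{d^{1-4\theta}}{(\log d)^{12}}\ \le\ 6144\,t^2e^{420t}\ \le\ 6144\,(\log d)^2\,d^{\,0.84(1-4\theta)}.$$
This is false for large $d$, and it does not involve $g$. $\square$

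**3.5 Removing the parametrization.** Theorem 1 follows from Proposition 3.4 and the next lemma.

**Lemma 3.5.** *Let $x,y,z$ be positive integers. If $P=x\lambda+yh-z\Delta$ has a nonzero section on $X_g$, then $x\lambda+2yh-z\delta$ is effective on $\mathcal H$.*

*Proof.* The sections of $P$ form a finite-dimensional representation of $\mathrm{SL}_2$. An irreducible summand gives an equivariant binary form $Q$, of some degree $r$, whose coefficients are sections of $P$. The branch form $B$ is an equivariant binary form of degree $b$, whose coefficients generate $h$.

We claim that $r\le yb$. The class $\lambda$ comes from $\overline{\mathcal M}_g$, and the source curve is constant along an $\mathrm{SL}_2$-orbit. By compactness of $X_g$, the ratio $\|\gamma Q\|/\|\gamma B\|^y$ is therefore bounded along the orbit of a general cover. Along a general one parameter torus, $\|\gamma Q\|$ grows like $\|\gamma\|^r$, while $\|\gamma B\|=O(\|\gamma\|^b)$. This proves the claim.

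Divide $Q$ by the highest possible power of $B$. Each division lowers $y$ by $1$ and $r$ by $b$, so the inequality $r\le yb$ persists. The monodromy of Hurwitz space is transitive on the branch points, so the resultant of $Q$ and $B$ is now nonzero. It is an invariant section of $bP+rh$.

An even power of this section descends to $\mathcal H$, where $\Delta=\delta$. Since $h$ is effective on $\mathcal H$, the lemma follows. $\square$

## 4. Bigness and the slope problem.

**4.1 The proof of Theorem 2.** Apply Theorem 1 with $\theta=0$. Since $b\le3g$, for large $d$ we have
$$4\lceil b/d\rceil\le\frac{24g}{d}\le50\cdot\frac{g-1}{2d}.$$
Also, $\frac{g-1}{2d}h=\mathsf N+\frac\kappa8\le\mathsf N+\frac32\lambda$. Hence
$$t\delta\le76\lambda+50\mathsf N,\qquad t=\lfloor(\log d)/500\rfloor.$$
Once $t\ge19$, Lemma 1.2 gives
$$\frac\delta8\le\frac\lambda2+\frac{\mathsf N}2.$$
Substituting this in (1.1) and (1.2), we find
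$$\mathsf M\ge\frac{n+1}{2d}\,h,\qquad \mathsf S\ge\frac1d\,h.$$
The class $h$ is big, so both $\mathsf M$ and $\mathsf S$ are big. $\square$

**4.2 Divisors containing the gonality locus.** To prove Theorem 3, we must eliminate $h$ from Theorem 1. A divisor on $\overline{\mathcal M}_g$ that contains the $d$-gonal locus supplies a class in which $h$ has a negative coefficient.

**Lemma 4.1.** *If $\lambda-t\delta$ is effective on $\overline{\mathcal M}_g$, then for some rational $\nu\ge0$ the class*
$$\lambda-t\delta+\nu(\kappa-2h)$$
*is pseudoeffective on $\mathcal H$.*

*Proof.* Let $F$ be a nonzero section of $k(\lambda-t\delta)$. Let $\mu$ be its multiplicity at a general point of the image of $\mathcal H$. If $\mu=0$, take $\nu=0$.

Otherwise, all derivatives of $F$ of order less than $\mu$ vanish on the image of $\mathcal H$. The derivatives of order $\mu$ therefore define a nonzero section on $\mathcal H$ of
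$$\mathcal O(k(\lambda-t\delta))\otimes\operatorname{Sym}^\mu\Omega_{\overline{\mathcal M}_g}\ \subset\ \mathcal O(k(\lambda-t\delta))\otimes\operatorname{Sym}^\mu\pi_*\omega^{\otimes2}.$$
Differentiating the derivatives of order $\mu-1$ along $\mathcal H$ shows that this symmetric tensor is annihilated by every tangent vector coming from $\mathcal H$.

Let $R\subset\mathcal C$ be the ramification divisor. It is finite and flat over $\mathcal H$, and its class is $\omega+2L$. At a simply branched cover, the image of the tangent space of $\mathcal H$ is the kernel of $H^1(T_C)\to H^1(T_C(R))$. Its annihilator is $H^0(\omega_C^{\otimes2}(-R))$. So our tensor defines a nonzero section of
$$k(\lambda-t\delta)+\sum_{i=1}^\mu(\omega_i-2L_i)$$
on the $\mu$-fold fiber power of $\mathcal C$.

Multiply the zero divisor of this section by $\omega_1\cdots\omega_\mu$, and push forward to $\mathcal H$. The result is pseudoeffective, because the $\omega_i$ extend to nef classes on any compactification carrying a family of stable curves. It equals
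$$(2g-2)^\mu k(\lambda-t\delta)+\mu(2g-2)^{\mu-1}(\kappa-2h).\qquad\square$$

**4.3 The proof of Theorem 3.** Put $t=\lfloor c\log d\rfloor$. Since $g\le d^{1+\theta}$, we have $\lceil b/d^{1+\theta}\rceil\le4$. Theorem 1 gives
$$P_1=\lambda-t\delta+16h\ge0.$$

By [BG, Theorem 1.1], the infimum of the numbers $s$ for which $s\lambda-\delta$ is effective on $\overline{\mathcal M}_g$ is $O((\log g)^{-2})$. So $\lambda-t\delta$ is effective on $\overline{\mathcal M}_g$ for large $d$. Lemma 4.1 and the inequality $\kappa\le12\lambda$ give
$$P_2=\lambda-t\delta+\nu(12\lambda-2h)\ge0$$
for some $\nu\ge0$.

We have no bound for $\nu$, but none is needed:
$$0\le P_2+\frac\nu8P_1=\Bigl(1+\frac\nu8\Bigr)(\lambda-t\delta)+12\nu\lambda\le\Bigl(1+\frac\nu8\Bigr)(97\lambda-t\delta).$$
For $g\ge2d-2$, the map $\mathcal H\to\overline{\mathcal M}_g$ is generically finite onto its image [AC], so $\lambda$ is big on $\mathcal H$. Hence $98\lambda-t\delta$ is effective, and we may take $s=98/t$. $\square$

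## 5. Further directions and open questions.

Theorem 2 shows that in large degree, $\mathsf M$ and the higher boundary divisors cannot all be contracted by one birational contraction. It does not decide what happens to $\mathsf M$ alone.

**Question 5.1.** *Is the closure of $\mathsf M$ big on the admissible covers compactification when $d$ is large and $g\ge2d-2$?*

One would need sections vanishing along each higher boundary divisor at least as much as the Maroni determinant does. The reducible one-nodal covers are the first case to understand.

**Question 5.2.** *Does the sweeping slope of Hurwitz space tend to zero as $d\to\infty$, uniformly in $g\ge2d-2$?*

On $\mathcal H$, Theorem 1 reduces this to a statement that does not mention nodes. It would suffice to find $\theta<1/4$ and a constant $K$ such that $bh\le Kd^{1+\theta}\lambda$ whenever $g\ge d^{1+\theta}$.

**Question 5.3.** *Can $\log d$ be replaced by $(\log d)^2$ in Theorem 1?*

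This would match the order found in [BG]. The loss occurs in (2.1), where the analogous estimate for Weil–Petersson volumes is exponential in $\sqrt t$ rather than in $t$.

Finally, our value of $d_0$ is enormous.

**Question 5.4.** *What is the least degree in which $\mathsf M$ is big on $\mathcal H$ for all large $g$ divisible by $d-1$?*
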